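\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\htwo}{H^{2|2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{center}
{\LARGE Convergence of vertex-reinforced jump processes\\
to the extended supersymmetric hyperbolic\\[1mm]
sigma model: optimal rates and infinite graphs}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Merkl, Rolles, and Tarr\`es observed the time-changed vertex-reinforced jump
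process on a fixed finite graph during two consecutive time intervals of
lengths $\sigma$ and $\sigma'$. They proved that its local times, crossing
numbers, last exit trees, and endpoints converge, after rescaling, to an
extension of the $\htwo$ model if $\sigma\to\infty$ and
$\sigma'/\sigma^2\to\infty$. We prove an error bound for local observables
whose constant does not depend on the graph outside the observed region. The
convergence then extends to every infinite graph on which the process is
recurrent, with a polynomial rate on $\Z^2$ for all constant weights. On a
finite graph, the error for smooth test functions has the exact order
$\sigma^{-1/2}+\sigma/\sigma'$, and convergence holds if and only if
$\sigma\to\infty$ and $\sigma'/\sigma\to\infty$.
\end{abstract}

\section{Introduction and results}

\subsection{The extended $\htwo$ model on finite and infinite graphs}

Zirnbauer's supersymmetric hyperbolic sigma model \cite{Zi,DSZ}, or $\htwo$
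model, has a probabilistic description by two real fields $u,s$ and a spanning
tree. Merkl, Rolles, and Tarr\`es \cite{MRT} enlarged this model on finite
graphs by two Gaussian currents, a second tree, and two marked vertices. We
describe their extension in a form that also makes sense on infinite graphs.

Let $G=(V,E)$ be a connected, locally finite graph without loops, with
$|V|\ge2$, edge weights $W_{ij}=W_{ji}>0$, and a reference vertex $i_0$. We
write $\vec E$ for the set of directed edges. If $G$ is finite, the field $u$,
normalized by $u_{i_0}=0$, has the law
\begin{equation}\label{eq:nu}
\nu(du)=e^{\sum_{\{i,j\}\in E}W_{ij}(1-\cosh(u_i-u_j))}
\Big(\sum_S\prod_{\{i,j\}\in S}W_{ij}e^{u_i+u_j}\Big)^{1/2}
\prod_{i\ne i_0}\frac{e^{-u_i}\,du_i}{\sqrt{2\pi}},
\end{equation}
where $S$ runs over the spanning trees of $G$. We call $G$ \emph{admissible} if
the vertex-reinforced jump process of Section~\ref{sec:vrjp} almost surely
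visits every vertex infinitely often. Finite graphs are admissible. On an
infinite admissible graph, $\nu$ denotes the weak limit of the measures
\eqref{eq:nu} along an exhaustion; see Lemma~\ref{le:infinite}. Given $u$, put
\[
\omega_{ij}=\tfrac12W_{ij}e^{u_i+u_j},\qquad \lambda_i=e^{2u_i},\qquad
\Lambda=\sum_{i\in V}\lambda_i\in(1,\infty].
\]
For $\nu$-almost every $u$, the network with conductances $\omega$ is
recurrent. Let $g$ be its Green function grounded at $i_0$. Thus $g(\cdot,a)$
is the potential of the unit current from $a$ to $i_0$, with $g(i_0,a)=0$. Take
independent centered Gaussian variables $\xi_{ij}$, $(i,j)\in\vec E$, with
variances $\omega_{ij}$, and set
\begin{equation}\label{eq:gauss}
s_a=\frac12\sum_{(i,j)\in\vec E}(g(i,a)-g(j,a))\xi_{ij},\qquad
\kappa_{ij}=\xi_{ij}-\omega_{ij}(s_i-s_j).
\end{equation}
The series converges in $L^2$, and $s$ has covariance $g/2$. Since
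$\operatorname{Cov}(s_a,\xi_{ij})=\frac12\omega_{ij}(g(i,a)-g(j,a))$, the fields
$s$ and $\kappa$ are independent. Let $T$ be an independent copy of the random
spanning tree of the network (Fact~\ref{fact:ust}). We denote the law of
$(s,\kappa,T)$ by $\gamma_u$.

\begin{definition}[Extended $\htwo$ model]\label{def:model}
Let $G$ be admissible. Sample $u$ from $\nu$ and put $v=u$. Given $u$, sample
independently $(s,\kappa,T)$ and $(s',\kappa',T')$ from $\gamma_u$, and $i_1$
and $i_1'$ from $\lambda/\Lambda$. If $\Lambda=\infty$, put $i_1=i_1'=\infty$.
The extended $\htwo$ model is the law $\mu$ of
$(\kappa,\kappa',s,v,u,i_1,i_1',T,T')$.
\end{definition}

On a finite graph, \eqref{eq:gauss} decomposes $\xi$ orthogonally into a
sourceless current and a gradient. Hence $(s,\kappa)$ has a density
proportional to
\[
\exp\Big(-\sum_{\{i,j\}\in E}\omega_{ij}(s_i-s_j)^2
-\sum_{(i,j)\in\vec E}\frac{\kappa_{ij}^2}{2\omega_{ij}}\Big)
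\]
on the space of pairs with $s_{i_0}=0$ and $\kappa$ sourceless. It follows that
$\mu$ is the measure $\mu_{i_0}^{\rm big}$ of
\cite[Definition 1.2 and Theorem 1.3]{MRT}. On an infinite admissible graph,
the law of all variables except $i_1,i_1'$ is the limit of its finite-volume
versions, again by Lemma~\ref{le:infinite}.

\paragraph{Aim of this paper.}
The main theorem of \cite{MRT}, Theorem 1.10, obtains $\mu$ as a weak limit of
the vertex-reinforced jump process on a fixed finite graph, as
$\min\{\sigma,\sigma'\sigma^{-2}\}\to\infty$. We make this approximation
quantitative and uniform in the volume, extend it to all admissible graphs, and
determine the exact condition on the time scales and the exact order of the
error on finite graphs.

\subsection{Vertex-reinforced jump processes}\label{sec:vrjp}

We use the vertex-reinforced jump process (VRJP) in the time scale of
\cite{ST}. This is the process $(Z_t)_{t\ge0}$, started at $i_0$, which jumps
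from $i$ to a neighbor $j$ at rate
$\frac12W_{ij}\sqrt{(1+l_j)/(1+l_i)}$, where $l_i$ is the time spent at $i$ so
far. We write $\PP$ and $\EE$ for its law and expectation. On an admissible
graph, the limits
\[
U_i=\lim_{t\to\infty}\tfrac12\log(l_i/l_{i_0})
\]
exist almost surely and have the joint law $\nu$. Given $U=u$, the process $Z$
is Markov with jump rates $\omega_{ij}/\lambda_i$; see Fact~\ref{fact:mixture}
and Lemma~\ref{le:infinite}.

\paragraph{History and related work.}
The VRJP was proposed by Werner and first studied by Davis and Volkov
\cite{DV}. Sabot and Tarr\`es \cite{ST} found its representation as a mixture,
and Sabot and Zeng \cite{SZ} extended it to infinite graphs. The process is
positive recurrent for small weights on graphs of bounded degree
\cite{ST,ACK}, and transient for large weights on $\Z^d$, $d\ge3$ \cite{ST}. It
is recurrent on $\Z^2$ for all constant weights \cite{Sa,KP}.

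The result of \cite{MRT} has a predecessor for edge-reinforced random walk, due
to Keane and Rolles \cite{KR}. A related exact formula for Markov jump
processes on finite graphs is given in \cite{HKST}. We take from these papers
the idea of counting paths with a prescribed last exit tree. We know of no
earlier version of the limit theorem of \cite{MRT} in infinite volume or with a
rate for the weak convergence.

For one fixed Markov process, Gaussian limits for local times are classical. At
inverse local times they follow from the Ray--Knight theorem of \cite{EKMRS}.
For deterministic times and null recurrent processes see \cite{Ch,HL}, and for
rates under moment assumptions on the return times see \cite{GP}. Here we need
a bound that is uniform in the state space and assumes nothing about the return
times. We obtain it with the generator form of Stein's method \cite{Ba,Go}.

\paragraph{Current setup.}
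A \emph{region} is a finite set $A\subseteq V$ with $i_0\in A$ and $|A|\ge2$
whose induced subgraph $(A,E_A)$ is connected. Restricting to $A$ means keeping
the coordinates indexed by $A$ or $\vec E_A$ and intersecting trees with $E_A$.
A constant is \emph{local} if it depends on $G$ only through $(A,E_A)$, $i_0$,
and the weights on $E_A$.

Let $I$ be a compact time interval. Let $l_i(I)$ be the time spent at $i$
during $I$, let $k_{ij}(I)$ be the number of jumps from $i$ to $j$ during $I$,
and put $h(I)=l_{i_0}(I)$. The last exit tree $T(I)$ consists of the undirected
edges used for the last departure from each vertex visited during $I$, the final
position excepted. On the event $O(I)=\{l_a(I)>0\text{ for all }a\in A\}$ we
define, for $a\in A$ and $(a,b)\in\vec E_A$ and with the argument $I$
suppressed,
\begin{equation}\label{eq:variables}
v_a=\frac12\log\frac{l_a}{h},\qquad \zeta_a=\sqrt h\,(U_a-v_a),\qquad
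\kappa_{ab}=\frac{k_{ab}-\frac12W_{ab}\sqrt{l_al_b}}{\sqrt h}.
\end{equation}
Laws of these variables are understood as sub-probability measures, obtained by
restricting $\PP$ to the event on which they are defined.

For a function $f$ of finitely many real and discrete variables which is $C^3$
in the real variables, let $\|f\|$ be the largest supremum norm of $f$ and its
partial derivatives of order at most three. We compare measures by
\[
d(\mu_1,\mu_2)=\sup_{\|f\|\le1}\Big|\int f\,d\mu_1-\int f\,d\mu_2\Big|.
\]
If the discrete variables have finite range, convergence in $d$ to a
probability measure is equivalent to weak convergence.

\subsection{A bound that is uniform in the graph}

\begin{theorem}[Uniform approximation]\label{thm:main}
Let $G$ be admissible, let $A$ be a region, and let $I_1,\dots,I_m$ be compact
time intervals with disjoint interiors. Let $\cL_m$ be the law of
$(v(I_r),\zeta(I_r),\kappa(I_r),T(I_r))_{r\le m}$ restricted to $A$. Let
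$\mu_m$ be the law of $(u,s^r,\kappa^r,T^r)_{r\le m}$ restricted to $A$, where
$u$ has law $\nu$ and, given $u$, the triples $(s^r,\kappa^r,T^r)$ are
independent with law $\gamma_u$. Then
\[
d(\cL_m,\mu_m)\le c\sum_{r=1}^m\EE\Big[\frac1{1+h(I_r)}\Big]^{1/2}
\]
with a local constant $c$, which may also depend on $m$.
\end{theorem}

No relation between the lengths of the intervals is required. The graph outside
$A$ influences the bound only through the time spent at $i_0$.

\subsection{Two time scales}

Let $I=[0,\sigma]$ and $I'=[\sigma,\sigma+\sigma']$. We write $h,v,\zeta,\kappa,T$
for the variables of $I$, and $h',u,\zeta',\kappa',T'$ for those of $I'$. As in
\cite{MRT}, we put
\begin{equation}\label{eq:s}
s=\sqrt h\,(u-v)=\zeta-\sqrt{h/h'}\,\zeta'.
\end{equation}
Let $\cL^A_{\sigma,\sigma'}$ be the law of $(\kappa,\kappa',s,v,u,T,T')$
restricted to $A$, and let $\mu^A$ be the corresponding marginal of $\mu$. If
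$V$ is infinite, the endpoints are regarded as elements of its one-point
compactification.

\begin{theorem}[Convergence on all admissible graphs]\label{thm:infinite}
Let $G$ be admissible and let $A$ be a region.
\begin{enumerate}
\item[(a)] For all $\sigma,\sigma'>0$, with a local constant $c$,
\[
d(\cL^A_{\sigma,\sigma'},\mu^A)\le
c\,\EE\Big[\min\Big\{1,\frac1h+\frac h{h'}\Big\}\Big]^{1/2}.
\]
\item[(b)] If $h\to\infty$ and $h'/h\to\infty$ in probability along a sequence
of pairs $(\sigma,\sigma')$, then the law of
$(\kappa,\kappa',s,v,u,Z_\sigma,Z_{\sigma+\sigma'},T,T')$ restricted to $A$
converges weakly to the corresponding marginal of $\mu$.
\end{enumerate}
\end{theorem}

Put $h_t=h([0,t])$. Then $h_t\to\infty$ almost surely, and
$h'/h\ge h_{\sigma'}/\sigma-1$. So the hypothesis of (b) holds on every
admissible graph if $\sigma\to\infty$ and $\sigma'$ grows fast enough. If
$\Lambda<\infty$ almost surely, then $h_t/t\to1/\Lambda$, and
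$\min\{\sigma,\sigma'/\sigma\}\to\infty$ suffices. In two further cases we make
the bound explicit, without optimizing the exponents.

\begin{theorem}[Growing graphs and the square lattice]\label{thm:explicit}
Let $A$ be a region and $\sigma,\sigma'\ge1$.
\begin{enumerate}
\item[(a)] For every finite $G$, with a local constant $c$,
\[
d(\cL^A_{\sigma,\sigma'},\mu^A)\le
c\,|V|^{1/2}\Big(\frac1\sigma+\frac\sigma{\sigma'}\Big)^{1/4}.
\]
\item[(b)] Let $G=\Z^2$ with a constant weight $W>0$. There are
$\alpha=\alpha(W)>0$ and $c=c(A,W)$ such that
$d(\cL^A_{\sigma,\sigma'},\mu^A)\le c\,\sigma^{-\alpha/2}$ whenever
$\sigma'\ge\sigma^{1/\alpha}$.
\end{enumerate}
\end{theorem}

Part (a) applies, for example, to growing boxes in $\Z^d$ with free or wired
boundary, also in the transient phase. On a transient infinite graph itself,
$h$ stays bounded and we make no claim.

Finally, we return to the setting of \cite{MRT}. Let $G$ be finite and $A=V$.
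Let $\cL_{\sigma,\sigma'}$ be the law of
$(\kappa,\kappa',s,v,u,Z_\sigma,Z_{\sigma+\sigma'},T,T')$, and let
$\widehat\cL_{\sigma,\sigma'}$ be the same law with $s$ replaced by
$s/\sqrt{1+\sigma/\sigma'}$.

\begin{theorem}[Optimal time scales and rate on finite graphs]\label{thm:finite}
There is $c=c(G,W,i_0)$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $\sigma,\sigma'\ge1$, one has
$d(\widehat\cL_{\sigma,\sigma'},\mu)\le c\min\{\sigma,\sigma'\}^{-1/2}$.
\item[(b)] For all $\sigma'\ge\sigma\ge c$,
\[
\frac1c\Big(\frac1{\sqrt\sigma}+\frac\sigma{\sigma'}\Big)\le
d(\cL_{\sigma,\sigma'},\mu)\le c\Big(\frac1{\sqrt\sigma}+\frac\sigma{\sigma'}\Big).
\]
\item[(c)] Along a sequence of pairs $(\sigma,\sigma')$, the law
$\cL_{\sigma,\sigma'}$ converges weakly to $\mu$ if and only if
$\min\{\sigma,\sigma'/\sigma\}\to\infty$.
\end{enumerate}
\end{theorem}

\paragraph{How this paper is organized.}
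Section~\ref{sec:single} treats one time interval in a fixed environment. We
cut the path into independent blocks in Section~\ref{sec:blocks} and prove
moment bounds in Section~\ref{sec:moments}. Section~\ref{sec:stein} contains the
main step, a Gaussian approximation with random normalization.
Section~\ref{sec:trees} deals with the last exit tree, and
Section~\ref{sec:assemble} combines these results. In Section~\ref{sec:several}
we pass to several intervals, average over the environment, and prove the four
theorems. Appendix~\ref{app:nu} concerns the measure $\nu$.
Appendix~\ref{app:review} states the results we quote.

\section{Proof for a single time interval}\label{sec:single}

Fix a region $A$ and a value of $U$ for which the network is recurrent. The
quantities $\omega,\lambda,\Lambda,g$ refer to $u=U$. Let $\sP_x$ and $\sE_x$
belong to the Markov jump process with rates $\omega_{ij}/\lambda_i$ started at
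$x\in V$. The letter $C$ denotes constants of the form
\begin{equation}\label{eq:C}
C=c\exp\big(c\max_{a\in A}|U_a|\big),
\end{equation}
where $c$ is local and may change from line to line. In bounds on $q$-th
moments, $c$ may also depend on $q$. Put
\[
\delta(x,\sigma)=\sE_x[(1+h_\sigma)^{-1}]^{1/2}.
\]

\begin{proposition}\label{prop:single}
Let $x\in V$, $I=[0,\sigma]$, and let $f$ be a function of the variables
restricted to $A$ with $\|f\|\le1$. Then
\[
\Big|\sE_x[f(v,\zeta,\kappa,T);O(I)]-\int f(U,s,\kappa,T)\,d\gamma_U\Big|
\le C\delta(x,\sigma).
\]
\end{proposition}

We call a random variable $\Xi$, which may depend on $\sigma$, \emph{tame} if
for every $q\ge1$ one has $\sE_x|\Xi|^q\le C$ for all $x$ and $\sigma$. By the
Cauchy--Schwarz inequality, a tame variable satisfies
\begin{equation}\label{eq:tame}
\sE_x\big[|\Xi|(1+h_\sigma)^{-1/2}\big]\le C\delta(x,\sigma).
\end{equation}

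\subsection{Blocks and martingales}\label{sec:blocks}

Write $\ell_i(t)=l_i([0,t])/\lambda_i$ and $k_{ij}(t)=k_{ij}([0,t])$, so that
$\ell_{i_0}=h$. Let $\rho$ be the hitting time of $i_0$ and
$\tau_n=\inf\{t:h_t\ge n\}$. Under $\sP_{i_0}$, the parts of the path between
$\tau_{n-1}$ and $\tau_n$, $n\ge1$, are independent and identically distributed.
We call them \emph{blocks}. After any stopping time, the current block ends no
later than at the time $\tau_1$ of the shifted path.

We use the following standard properties of recurrent networks, valid for all
$x,i,a\in V$ (see \cite[Chapters 2 and 9]{LP}):
\begin{equation}\label{eq:green}
\begin{gathered}
0\le g(x,a)\le g(a,a),\qquad \sE_x\ell_a(\tau_1)=1+g(x,a),\\
\sum_j\omega_{ij}(g(j,a)-g(i,a))=1_{\{i=i_0\}}-1_{\{i=a\}}.
\end{gathered}
\end{equation}
Here $g(a,a)$ is the effective resistance between $a$ and $i_0$. For $a\in A$ it
is at most the resistance of a path inside $A$, so $g(a,a)\le C$. For
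$a\ne i_0$, the time spent at $i_0$ before hitting $a$ is exponential with mean
$g(a,a)$ under $\sP_{i_0}$.

The processes $m_{ij}=k_{ij}-\omega_{ij}\ell_i$, $(i,j)\in\vec E$, are local
martingales without common jumps. For $a\in A$, \eqref{eq:green} gives
\begin{equation}\label{eq:n}
n_a(t):=\sum_{(i,j)\in\vec E}(g(j,a)-g(i,a))m_{ij}(t)
=\ell_a(t)-h_t+g(Z_t,a)-g(Z_0,a).
\end{equation}
We collect these local martingales in the finite-dimensional vector
\[
M=\big((m_{ab})_{(a,b)\in\vec E_A},(n_a)_{a\in A}\big)
=\sum_{(i,j)\in\vec E}J_{ij}m_{ij},
\]
where $J_{ij}$ is the deterministic jump of $M$ when $Z$ jumps from $i$ to $j$.
Put
\begin{gather*}
F_t=\frac{M_t}{\sqrt{1+h_t}},\qquad \cN=\sum_{(i,j)\in\vec E}J_{ij}\xi_{ij},\\
Y=\sum_{a\in A}\ell_a+\sum_{(a,b)\in\vec E_A}k_{ab},\qquad
Q=h+\sum_{(i,j)\in\vec E}|J_{ij}|^2\omega_{ij}\ell_i.
\end{gather*}
Let $\Sigma$ be the covariance matrix of the Gaussian vector $\cN$. By
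\eqref{eq:n},
\begin{equation}\label{eq:MY}
|M_t-M_{t'}|\le C(1+Y_t-Y_{t'}),\qquad t'\le t.
\end{equation}

We also need a multigraph $\widehat G$ with vertex set $A$. Its \emph{inner}
edges are the edges of $E_A$, with conductances $\omega$. In addition, any two
distinct $a,b\in A$ are joined by an \emph{outer} edge with conductance
\[
\sum_{j\notin A}\omega_{aj}\,\sP_j(Z\text{ first enters }A\text{ at }b),
\]
provided this is positive. By reversibility, the expression is symmetric in $a$
and $b$. A passage along the outer edge from $a$ to $b$ is an excursion that
leaves $A$ from $a$ and first returns to $A$ at $b$. For a directed edge $e$ of
$\widehat G$, let $\omega_e$ be its conductance and $k_e(t)$ the number of
passages along $e$ completed in $[0,t]$. If $e$ starts at $a$, then
\begin{equation}\label{eq:ke}
\sE_xk_e(\tau_1)=\omega_e\,\sE_x\ell_a(\tau_1).
\end{equation}
We have no upper or lower bound on the outer conductances.

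\begin{lemma}[One block]\label{le:block}
If $R$ is $Y$ or one of the processes $k_e/(1+\omega_e)$, then
$\sup_x\sP_x(R_{\tau_1}>y)\le2e^{-y/C}$ for all $y\ge0$. Moreover,
$\sup_x\sE_xQ_{\tau_1}\le C$, and under $\sP_{i_0}$ the vector $M_{\tau_1}$ has
mean zero and covariance $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:green} and \eqref{eq:ke}, $\sE_xR_{\tau_1}\le C_0$ for all $x$,
with $C_0$ of the form \eqref{eq:C}. The process $R$ is nondecreasing, with
jumps of size at most one. At the time $\inf\{t:R_t>y\}$, the process $Z$ is in
$A$. The strong Markov property at this time and Markov's inequality give
\[
\sP_x(R_{\tau_1}>y+1+2C_0)\le\tfrac12\sP_x(R_{\tau_1}>y).
\]
Iteration yields the tail bound. By \eqref{eq:MY}, $\sup_{t\le\tau_1}|M_t|$ is
then tame, so $M$ stopped at $\tau_1$ is a square integrable martingale. Hence
$\sE_xM_{\tau_1}=0$ and
\[
\sE_x[M_{\tau_1}M_{\tau_1}^{\top}]
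=\sum_{(i,j)\in\vec E}J_{ij}J_{ij}^{\top}\,\omega_{ij}\,\sE_x\ell_i(\tau_1).
\]
Taking the trace gives $\sE_xQ_{\tau_1}=1+\sE_x|M_{\tau_1}|^2\le C$. For
$x=i_0$, the right-hand side equals $\Sigma$ by \eqref{eq:green}.
\end{proof}

\subsection{Moment bounds at a deterministic time}\label{sec:moments}

Fix $\sigma>0$ and put $\theta=\sE_{i_0}[1-e^{-\tau_1/\sigma}]\in(0,1]$. Since
$\sE_{i_0}e^{-\tau_n/\sigma}=(1-\theta)^n$, Markov's inequality gives
\begin{equation}\label{eq:theta}
\sP_{i_0}(h_\sigma<n)=\sP_{i_0}(\tau_n>\sigma)\le2n\theta,\qquad
\sE_{i_0}h_\sigma\le\sum_{n\ge0}\sP_{i_0}(\tau_n\le\sigma)\le\frac e\theta.
\end{equation}

\begin{lemma}[Random normalization]\label{le:selfnorm}
The variables $F_\sigma$ and
$(k_e(\sigma)-\omega_eh_\sigma)/((1+\omega_e)\sqrt{1+h_\sigma})$ are tame.
\end{lemma}

\begin{proof}
Let $R$ be a coordinate of $M$ or the process $(k_e-\omega_eh)/(1+\omega_e)$. It
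is additive at the visits to $i_0$. By Lemma~\ref{le:block} and \eqref{eq:ke},
$\sup_{t\le\tau_1}|R_t|$ is tame and $\sE_{i_0}R_{\tau_1}=0$. Splitting the path
at $\rho\le\tau_1$, we may assume $x=i_0$.

Let $q\ge2$. The inequalities of Doob and Marcinkiewicz--Zygmund bound the $L^q$
norm of $\max_{k\le n}|R_{\tau_k}|$ by $C\sqrt n$. The largest oscillation of
$R$ within one of the first $n$ blocks has $L^q$ norm at most $Cn^{1/q}$. Hence
the variables $K_j=2^{-j/2}\sup\{|R_t|:t\le\tau_{2^{j+1}}\}$ have moments bounded
by $C$, uniformly in $j$. By \eqref{eq:theta}, the event
$B_j=\{2^j\le1+h_\sigma<2^{j+1}\}$ has probability at most
$4\min\{2^j\theta,(2^j\theta)^{-1}\}$. Therefore
\[
\sE_{i_0}\Big|\frac{R_\sigma}{\sqrt{1+h_\sigma}}\Big|^q
\le\sum_{j\ge0}\sE_{i_0}[K_j^q;B_j]
\le C\sum_{j\ge0}\min\{2^j\theta,(2^j\theta)^{-1}\}^{1/2}\le C.\qedhere
\]
\end{proof}

Let $N=\lfloor h_\sigma\rfloor$, so that $\tau_N\le\sigma<\tau_{N+1}$. The block
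containing $\sigma$ is biased towards long durations. The next lemma shows that
it nevertheless contributes little inside $A$.

\begin{lemma}[The block containing $\sigma$]\label{le:straddle}
The variable $Y^*=Y_{\tau_{N+1}}-Y_{\tau_N}$ satisfies
$\sP_{i_0}(Y^*>y)\le Ce^{-y/C}$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal U(t)$ be the $\sP_{i_0}$-expected number of $n\ge0$ with
$\sigma-t<\tau_n\le\sigma$. Summing over the value of $N$ gives
\[
\sP_{i_0}(Y^*>y)=\sE_{i_0}[\mathcal U(\tau_1);Y_{\tau_1}>y].
\]
By reversibility and the spectral theorem, $t\mapsto\sP_{i_0}(Z_t=i_0)$ is
nonincreasing. Together with \eqref{eq:theta}, this yields
\[
\mathcal U(t)\le1+\min\{1,t/\sigma\}\,\sE_{i_0}h_\sigma
\le1+\frac6\theta(1-e^{-t/\sigma}).
\]
Let $\mathbf e$ be an independent exponential variable with mean $\sigma$, so
that $\theta=\sP_{i_0}(\mathbf e<\tau_1)$. By Lemma~\ref{le:block}, it suffices
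to prove
\begin{equation}\label{eq:clock}
\sP_{i_0}(Y_{\tau_1}>2y+1,\ \mathbf e<\tau_1)
\le C\theta\sup_x\sP_x(Y_{\tau_1}>y),\qquad y>0.
\end{equation}

First let $a\in A\setminus\{i_0\}$. Under $\sP_{i_0}$, the first block visits
$a$ with probability $1-e^{-1/g(a,a)}\ge1/C$. If it does, it contains a path
from $a$ back to $i_0$. Hence $\theta\ge C^{-1}\sP_a(\mathbf e<\rho)$. It follows
that
\[
\sP_a(\mathbf e<\tau_1)\le\sP_a(\mathbf e<\rho)+\theta\le C\theta
\qquad\text{for all }a\in A.
\]
Now let $S=\inf\{t:Y_t>y\}$. Then $Z_S\in A$ and $Y_S\le y+1$, and $S<\tau_1$ on
the event in \eqref{eq:clock}. The part of this event where $\mathbf e>S$ has
probability at most
$\sP_{i_0}(Y_{\tau_1}>y)\max_{a\in A}\sP_a(\mathbf e<\tau_1)$, by the strong
Markov property at $S$ and the lack of memory of $\mathbf e$. On the part where
$\mathbf e\le S$, one has $Y_{\tau_1}-Y_{\mathbf e}>y$. By the Markov property at
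$\mathbf e$, this part has probability at most
$\theta\sup_x\sP_x(Y_{\tau_1}>y)$. This proves \eqref{eq:clock}.
\end{proof}

\subsection{Gaussian approximation}\label{sec:stein}

The normalization $h_\sigma$ need not be concentrated, and it depends on the
same blocks as $M_\sigma$. We handle this dependence by exchanging blocks, once
to single out the first block and once to estimate the effect of its duration.

\begin{lemma}\label{le:stein}
If $\|\phi\|\le1$, then $|\sE_x\phi(F_\sigma)-\sE\phi(\cN)|\le C\delta(x,\sigma)$
for all $x$ and $\sigma$.
\end{lemma}

\begin{proof}
Let first $x=i_0$. We drop the index $i_0$ and write $\delta=\delta(i_0,\sigma)$.
Put $X_n=M_{\tau_n}-M_{\tau_{n-1}}$. By \eqref{eq:MY} and
Lemmas~\ref{le:block} and \ref{le:straddle}, the variables $X_1$, $X_{N+1}$, and
$M_\sigma-M_{\tau_N}$ have moments bounded by $C$. So they satisfy
\eqref{eq:tame} for $x=i_0$.

\emph{Step 1: the Stein equation.} Define
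\[
\varphi(y)=-\int_0^\infty\Big(\sE\phi\big(e^{-t}y+\sqrt{1-e^{-2t}}\,\cN\big)
-\sE\phi(\cN)\Big)dt,\qquad\Phi=\nabla\varphi.
\]
The integrand contains the Ornstein--Uhlenbeck semigroup with generator
$\operatorname{tr}(\Sigma\nabla^2)-y\cdot\nabla$, where $\Sigma$ may be singular.
Hence
\begin{equation}\label{eq:stein}
\operatorname{tr}(\Sigma\nabla\Phi(y))-y\cdot\Phi(y)=\phi(y)-\sE\phi(\cN).
\end{equation}
Differentiation under the integral shows that $\Phi$ and its first two
derivatives are bounded by $C$. Differentiating \eqref{eq:stein} shows that
$(y\cdot\nabla)\Phi(y)$ is bounded by $C$ as well. Consequently the function
$\psi(r,y)=\sqrt{1+r}\,\Phi(y/\sqrt{1+r})$, $r\ge0$, satisfies
\begin{equation}\label{eq:psi}
|\psi|\le C\sqrt{1+r},\qquad\nabla_y\psi=(\nabla\Phi)(y/\sqrt{1+r}),\qquad
|\partial_r\psi|+|\nabla_y^2\psi|\le\frac C{\sqrt{1+r}}.
\end{equation}
Put $\Psi_t=\psi(h_t,M_t)$.

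\emph{Step 2: singling out the first block.} A permutation of the first $n$
blocks preserves the law of the path and the event $\{N=n\}$. On this event it
also preserves $h_\sigma$ and $M_\sigma$. Therefore
\[
\sE\Big[\frac{M_{\tau_N}\cdot\Phi(F_\sigma)}{\sqrt{1+h_\sigma}}\Big]
=\sE\Big[\frac{N\,X_1\cdot\Phi(F_\sigma)}{\sqrt{1+h_\sigma}}\Big].
\]
We replace $M_{\tau_N}$ by $M_\sigma$ on the left and $N$ by $1+h_\sigma$ on the
right. Since $|1+h_\sigma-N|\le2$, \eqref{eq:tame} gives
\begin{equation}\label{eq:step2}
\big|\sE[F_\sigma\cdot\Phi(F_\sigma)]-\sE[X_1\cdot\Psi_\sigma]\big|\le C\delta.
\end{equation}

\emph{Step 3: postponing the final time.} Consider the stopping times
$S=\max\{\sigma,\tau_1\}$ and $S'=\sigma+\tau_1$. By \eqref{eq:psi},
$|\Psi_S-\Psi_\sigma|\le C1_{\{h_\sigma<1\}}$. So replacing $\Psi_\sigma$ by
$\Psi_S$ in \eqref{eq:step2} costs at most $C\delta$.

The process $\Psi$ is the sum of a local martingale and a continuous process
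$B$, where
\[
dB=\partial_r\psi(h,M)\,dh+\sum_{(i,j)\in\vec E}
\big(\psi(h,M+J_{ij})-\psi(h,M)-\nabla_y\psi(h,M)J_{ij}\big)\omega_{ij}\,d\ell_i.
\]
By \eqref{eq:psi}, $|dB_t|\le C(1+h_t)^{-1/2}dQ_t$. Up to any $\tau_n$, the
process $\Psi$ is bounded and $Q$ is integrable, so the local martingale is
uniformly integrable there. Also $S\le S'\le\tau_n$ for $n>\sigma+1$. As $X_1$ is
known at time $S$, optional stopping yields
\[
\big|\sE[X_1\cdot(\Psi_{S'}-\Psi_S)]\big|
\le C\,\sE\Big[|X_1|\int_S^{S'}\frac{dQ_t}{\sqrt{1+h_t}}\Big].
\]
We cover $[S,S']$ by the remainder of the block containing $S$ and by the blocks
that start at a time $\tau_n\in(S,S']$. To each of them we apply the strong
Markov property and the bound $\sup_x\sE_xQ_{\tau_1}\le C$. The right-hand side
is then at most
\[
C\,\sE\Big[\frac{|X_1|}{\sqrt{1+h_\sigma}}\Big]
+C\sum_{n\ge2}\frac{\sE[|X_1|;\ \tau_n-\tau_1\le\sigma<\tau_n]}{\sqrt{1+n}}.
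\]
The first term is at most $C\delta$. In the $n$-th summand we exchange the
blocks $1$ and $n$. This turns $X_1$ into $X_n$ and the event into
$\{\tau_{n-1}\le\sigma<\tau_n\}=\{N=n-1\}$. So the sum is at most
$\sE[|X_{N+1}|(1+h_\sigma)^{-1/2}]\le C\delta$. We have shown
\begin{equation}\label{eq:step3}
\big|\sE[X_1\cdot\Psi_\sigma]-\sE[X_1\cdot\Psi_{S'}]\big|\le C\delta.
\end{equation}

\emph{Step 4: Taylor expansion.} By the strong Markov property at $\tau_1$,
$\Psi_{S'}=\psi(1+\tilde h,X_1+\tilde M)$, where $(\tilde h,\tilde M)$ is a copy
of $(h_\sigma,M_\sigma)$ independent of $X_1$. By \eqref{eq:psi},
\[
\Big|\Psi_{S'}-\psi(\tilde h,\tilde M)
-(\nabla\Phi)\Big(\frac{\tilde M}{\sqrt{1+\tilde h}}\Big)X_1\Big|
\le\frac{C(1+|X_1|^2)}{\sqrt{1+\tilde h}}.
\]
Since $X_1$ has mean zero and covariance $\Sigma$, it follows that
\[
\big|\sE[X_1\cdot\Psi_{S'}]-\sE\operatorname{tr}(\Sigma\nabla\Phi(F_\sigma))\big|
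\le C\delta.
\]
Together with \eqref{eq:stein}, \eqref{eq:step2}, and \eqref{eq:step3}, this
proves the lemma for $x=i_0$.

\emph{Step 5: arbitrary starting point.} On $\{\rho>\sigma\}$ one has
$h_\sigma=0$, so this event has probability at most $\delta(x,\sigma)$. On
$\{\rho\le\sigma\}$, write $F_\sigma=\tilde F+M_\rho(1+h_\sigma)^{-1/2}$. Given the
past at $\rho$, the variable $\tilde F$ has the law of $F_{\sigma-\rho}$ under
$\sP_{i_0}$. The variable $M_\rho$ is tame. The claim follows from
\eqref{eq:tame} and the bound
$\sE_x[\delta(i_0,\sigma-\rho);\rho\le\sigma]\le\delta(x,\sigma)$, which is
Jensen's inequality.
\end{proof}

\subsection{The last exit tree}\label{sec:trees}

Let $\rho_0$ be the hitting time of $A$, and let $\rho_{k+1}$ be the first time
after $\rho_k$ at which $Z$ is in $A\setminus\{Z_{\rho_k}\}$. We call the path
between $\rho_k$ and $\rho_{k+1}$, including its last jump, a \emph{piece}. Each
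piece ends with one passage along a directed edge of $\widehat G$. If
$\rho_0\le\sigma$, the path on $[0,\sigma]$ consists of an initial segment up to
$\rho_0$, finitely many complete pieces, and a final segment. Let $\cS$ be the
$\sigma$-field generated by the two segments and the \emph{unordered} set of
complete pieces. If $\rho_0>\sigma$, the initial segment is the whole path. The
variables $\ell_a(\sigma)$, $k_e(\sigma)$, $Z_\sigma$, and hence $F_\sigma$, are
$\cS$-measurable.

\begin{lemma}\label{le:tree}
There is a tame variable $\Xi$ with the following property. On the event
$O(I)\cap\{h_\sigma\ge1\}$, the total variation distance between the conditional
law of $T(I)\cap E_A$ given $\cS$ and the law of $T\cap E_A$ under $\gamma_U$ is
at most $\Xi(1+h_\sigma)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $a_*$ be the last vertex of $A$ visited during $I$. The complete pieces are
almost surely distinct. Regard them as the edges of a directed multigraph on
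$A$. Their order of occurrence is an Eulerian trail from $Z_{\rho_0}$ to $a_*$.
By the strong Markov property, the joint law of the pieces is a product of
factors, one for each piece. The law of the final segment depends only on $a_*$
and the remaining time. Both are unchanged if the pieces are rearranged into
another such trail. So, given $\cS$, all these trails are equally likely.

Consider the last piece starting from each $a\ne a_*$. The corresponding edges
of $\widehat G$ form a spanning tree $\vec S$ directed towards $a_*$. By
Fact~\ref{fact:best}, the conditional law of $\vec S$ is proportional to
$\prod_{e\in\vec S}w_e$, where $w_e=k_e(\sigma)/h_\sigma$. The last departure from
$a\ne a_*$ uses an edge of $E_A$ exactly if the last piece from $a$ ends with an
inner passage. The vertex $a_*$ contributes no edge of $E_A$. Hence
$T(I)\cap E_A$ is the set of inner edges of $\vec S$.

The process watched only on $A$ is the Markov process of the network
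$\widehat G$. So $\widehat G$ and $G$ have the same Green function on $A\times A$.
By Fact~\ref{fact:ust}, the inner edges of the random spanning tree of
$\widehat G$ have the law of $T\cap E_A$ under $\gamma_U$. It remains to compare
the weights $w$ and $\omega$ on $\widehat G$.

Let $\eta=\max_e|w_e-\omega_e|/(1+\omega_e)$. By Lemma~\ref{le:selfnorm},
$\eta\le\Xi(1+h_\sigma)^{-1/2}$ on $\{h_\sigma\ge1\}$ for a tame $\Xi$. Let
$\mathcal Z=\sum_{\vec S}\prod_{e\in\vec S}\omega_e$. Every forest of $\widehat G$
can be completed to a spanning tree by inner edges, and these have conductance
at least $1/C$. So the product of the conductances of any forest is at most
$C\mathcal Z$. If $\eta\le1$, we get for every $\vec S$
\[
\Big|\prod_{e\in\vec S}w_e-\prod_{e\in\vec S}\omega_e\Big|
\le2^{|A|}\eta\prod_{e\in\vec S}(1+\omega_e)
=2^{|A|}\eta\sum_{\vec S'\subseteq\vec S}\prod_{e\in\vec S'}\omega_e
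\le C\eta\mathcal Z.
\]
Summing over $\vec S$ and normalizing shows that the total variation distance is
at most $C\eta$. This bound is trivial if $\eta>1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:single}}\label{sec:assemble}

All processes are evaluated at time $\sigma$. By \eqref{eq:n} and
Lemma~\ref{le:selfnorm}, the variable $\Xi=C(1+|F_\sigma|)$ is tame, and for
suitable $C\ge1$,
\begin{equation}\label{eq:ell}
|\ell_a-h|\le\Xi\sqrt{1+h},\qquad a\in A.
\end{equation}
Let $\Gamma=\{h\ge1,\ \max_{a\in A}|\ell_a-h|\le h/2\}\subseteq O(I)$. Then
$1_{\Gamma^c}\le4\Xi(1+h)^{-1/2}$. In terms of $\ell$, the variables
\eqref{eq:variables} are given by $v_a-U_a=\frac12\log(\ell_a/h)$,
$\zeta_a=-\frac12\sqrt h\log(\ell_a/h)$, and
\[
\sqrt h\,\kappa_{ab}=m_{ab}+\tfrac12\omega_{ab}(\ell_a-\ell_b)
+\tfrac12\omega_{ab}\big(\sqrt{\ell_a}-\sqrt{\ell_b}\big)^2.
\]
In particular,
\begin{equation}\label{eq:Gamma}
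\sP_x(\Gamma^c)\le C\delta(x,\sigma),\qquad\text{and $\zeta1_\Gamma$ is tame.}
\end{equation}
Define a linear map by
\[
\mathsf L(m,n)=\Big(\big(-\tfrac12n_a\big)_{a\in A},\
\big(m_{ab}+\tfrac12\omega_{ab}(n_a-n_b)\big)_{(a,b)\in\vec E_A}\Big).
\]
On $\Gamma$, Taylor expansion of the logarithm and \eqref{eq:n}, \eqref{eq:ell}
give
\begin{equation}\label{eq:linear}
\max_{a\in A}|v_a-U_a|+|(\zeta,\kappa)-\mathsf LF_\sigma|
\le C\,\Xi^2(1+h)^{-1/2}.
\end{equation}
By \eqref{eq:gauss}, $\mathsf L\cN$ equals the restriction of $(s,\kappa)$ to $A$.

Let $\phi(y)=\int f(U,\mathsf Ly,T)\,d\gamma_U$, where only $T$ is integrated.
Then $\|\phi\|\le C$. By \eqref{eq:tame}, \eqref{eq:Gamma}, and
\eqref{eq:linear}, we may replace $\sE_x[f(v,\zeta,\kappa,T);O(I)]$ by
$\sE_x[f(U,\mathsf LF_\sigma,T(I));\Gamma]$. Conditioning on $\cS$ and using
Lemma~\ref{le:tree}, we may replace this by $\sE_x\phi(F_\sigma)$. By
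Lemma~\ref{le:stein}, we may replace the latter by
$\sE\phi(\cN)=\int f(U,s,\kappa,T)\,d\gamma_U$. Each replacement costs at most
$C\delta(x,\sigma)$. \qed

\section{Proof for several time intervals}\label{sec:several}

By Lemma~\ref{le:edge}, all moments of a constant of the form \eqref{eq:C} are
bounded by local constants. Hence the same holds under $\PP$ for every tame
variable, also if it is evaluated on the path shifted by a deterministic time.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Order the intervals increasingly, let $\|f\|\le1$, and condition on $U$. Write
$I_m=[t,t+\sigma]$ and condition further on the path up to time $t$. By the Markov
property and Proposition~\ref{prop:single}, we may replace the variables of $I_m$
by $U$ and an independent sample from $\gamma_U$. By Jensen's inequality, the cost
is at most
\[
C\,\sE_{i_0}\delta(Z_t,\sigma)\le C\,\sE_{i_0}[(1+h(I_m))^{-1}]^{1/2}.
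\]
Integrating out the new sample leaves a function of the variables of
$I_1,\dots,I_{m-1}$ with norm at most one. We repeat the argument for
$I_{m-1},\dots,I_1$. Finally we average over $U$. By the Cauchy--Schwarz
inequality, the error from $I_r$ is at most
$\EE[C^2]^{1/2}\,\EE[(1+h(I_r))^{-1}]^{1/2}$, and $\EE[C^2]$ is bounded by a local
constant. \qed

\subsection{Endpoints}

\begin{lemma}\label{le:endpoint}
Fix $U$ with $\Lambda<\infty$, and put $\bar\lambda=\lambda/\Lambda$.
Proposition~\ref{prop:single} remains true if $f$ also depends on $Z_\sigma$, with
an independent $\bar\lambda$-distributed vertex in the limit, provided
$\delta(x,\sigma)$ is replaced by $\delta(x,\sigma)+\epsilon(x,\sigma)$. Here
$\epsilon\le2$, and $\epsilon(x,\sigma)\to0$ as $\sigma\to\infty$ for each $x$. If
$A=V$, then $\delta(x,\sigma)+\epsilon(x,\sigma)\le C\sigma^{-1/2}$ for
$\sigma\ge1$.
\end{lemma}

\begin{proof}
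Since $Z_\sigma$ is $\cS$-measurable, the first two replacements in
Section~\ref{sec:assemble} are unaffected by the extra variable. So the first
claim holds with
\[
\epsilon(x,\sigma)=\sup_{\|\phi\|\le1}|\sE_x\chi(F_\sigma,Z_\sigma)|,\qquad
\chi(y,z)=\phi(y,z)-\sum_{z'}\bar\lambda_{z'}\phi(y,z').
\]
Let $\Delta_k(y)=\sum_z|\sP_y(Z_k=z)-\bar\lambda_z|$, and let $K\le\sigma$ be a
nonnegative integer. In the first argument of $\chi$, replace $F_{\sigma-k}$ by
$F_{\sigma-k-1}$ for $k=0,\dots,K-1$ in turn. The Markov property at the times
$\sigma-k$ and $\sigma-K$ gives
\begin{equation}\label{eq:telescope}
\epsilon(x,\sigma)\le C\sum_{k<K}
\sE_x\big[|F_{\sigma-k}-F_{\sigma-k-1}|\,\Delta_k(Z_{\sigma-k})\big]
+\sE_x\Delta_K(Z_{\sigma-K}).
\end{equation}
For $t\ge1$ one has $h_t-h_{t-1}\le1$, and hence
\[
|F_t-F_{t-1}|\le(|M_t-M_{t-1}|+|F_{t-1}|)(1+h_t)^{-1/2}.
\]
The increment $M_t-M_{t-1}$ is tame, by the Markov property at $t-1$ and because
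$\tau_1\ge1$. Thus $\sE_x|F_t-F_{t-1}|\le C\delta(x,t)$, which tends to zero as
$t\to\infty$. Letting first $\sigma\to\infty$ and then $K\to\infty$ in
\eqref{eq:telescope}, convergence to equilibrium yields $\epsilon(x,\sigma)\to0$.

Now let $A=V$. Then $t=\sum_a\lambda_a\ell_a(t)$ and $\Lambda\le C$. By
\eqref{eq:ell}, $|t-\Lambda h_t|\le\Xi\sqrt{1+h_t}$ with a tame $\Xi$. Since
$h_t\le t$, we obtain for $t\ge1$, with another tame $\Xi$,
\begin{equation}\label{eq:lln}
t\le\Xi(1+h_t),\qquad|\Lambda h_t/t-1|\le\Xi t^{-1/2}.
\end{equation}
The first bound gives $\delta(x,t)\le Ct^{-1/2}$. All conductances and all
$\lambda_a$ lie in $[1/C,C]$. So the spectral gap is at least $1/C$, by the
Poincar\'e inequality along paths, and $\max_y\Delta_k(y)\le Ce^{-k/C}$. Taking
$K=\lfloor\sigma/2\rfloor$ in \eqref{eq:telescope} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:infinite}}

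(a) Let $\beta=\EE[\min\{1,1/h+h/h'\}]^{1/2}$. The minimum dominates both
$(1+h)^{-1}$ and $(1+h')^{-1}$. By Theorem~\ref{thm:main}, the claim therefore
holds with $\zeta$ in place of $s$. Let $\Gamma'$ be the event $\Gamma$ of
Section~\ref{sec:assemble} for the interval $I'$. By \eqref{eq:s},
\eqref{eq:Gamma}, and the Cauchy--Schwarz inequality,
\begin{multline}\label{eq:szeta}
\EE[\min\{1,|s-\zeta|\};O(I)\cap O(I')]\\
\le\PP(\Gamma'^c)+\EE\big[\min\{1,\sqrt{h/h'}\}(1+|\zeta'|1_{\Gamma'})\big]
\le c\beta.
\end{multline}
The test functions are bounded and Lipschitz, so (a) follows.

(b) The hypothesis gives $\beta\to0$ and $\sigma,\sigma'\to\infty$. By
\eqref{eq:szeta} we may again replace $s$ by $\zeta$. It suffices to consider test
functions of finite norm that are continuous in the endpoints. Condition on $U$.
The errors $\sE_{i_0}[(1+h)^{-1}]$ and $\sE_{i_0}[(1+h')^{-1}]$ tend to zero in
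probability, because their means do.

If $\Lambda=\infty$, the Markov process is null recurrent, and both endpoints tend
to $\infty$ in probability. We set them equal to $\infty$ in the test function and
argue as in Section~\ref{sec:proofmain}. If $\Lambda<\infty$, we use
Lemma~\ref{le:endpoint} in place of Proposition~\ref{prop:single}. The additional
errors are $C\epsilon(i_0,\sigma)$ and $C\,\sE_{i_0}\epsilon(Z_\sigma,\sigma')$. Both
tend to zero, the second because the laws of $Z_\sigma$ are tight. In either case,
the difference between the two conditional expectations given $U$ is bounded and
tends to zero in probability. Averaging over $U$ proves (b). \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

(a) Let $G$ be finite. By \eqref{eq:green}, $\sE_{i_0}\tau_1=\Lambda$. So Markov's
inequality gives $\sP_{i_0}(h_t<y)\le2y\Lambda/t$ for $y\ge1$. A probability is at
most its square root, $\sqrt\Lambda\le\sum_ie^{U_i}$, and $\EE e^{U_i}=1$ by
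Fact~\ref{fact:mixture}. Hence
\begin{equation}\label{eq:volume}
\PP(h_t<y)\le|V|\sqrt{2y/t},\qquad y\ge1.
\end{equation}
For $z\in(0,1]$, the inequality $h/h'>z$ implies
$h_{\sigma'}\le h+h'<2\sigma/z$. Therefore
\begin{align*}
\EE\Big[\min\Big\{1,\frac1h+\frac h{h'}\Big\}\Big]
&\le\int_0^1\big(\PP(h_\sigma<1/z)+\PP(h_{\sigma'}<2\sigma/z)\big)dz\\
&\le4|V|\Big(\frac1{\sqrt\sigma}+\sqrt{\frac\sigma{\sigma'}}\Big).
\end{align*}
Now apply Theorem~\ref{thm:infinite}(a).

(b) By Fact~\ref{fact:2d}, $\Z^2$ is admissible. We may take $i_0=0$. We claim that
for some $\alpha=\alpha(W)>0$,
\begin{equation}\label{eq:poly}
\PP(h_t<t^{2\alpha})\le c\,t^{-\alpha},\qquad t\ge1.
\end{equation}
Let $G_R$ be the box $[-R,R]^2$ with wired boundary vertex $\partial$. Consider the
VRJP on $G_R$, its field $U$, and the hitting time $\tau$ of $\partial$. The vertex
$y=(R,0)$ is joined to $\partial$ by an edge of weight $W$. Fact~\ref{fact:2d} and
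Lemma~\ref{le:edge} give, for large $R$,
\begin{equation}\label{eq:boundary}
\EE e^{U_\partial/4}\le\big(\EE e^{U_y/2}\big)^{1/2}
\big(\EE e^{(U_\partial-U_y)/2}\big)^{1/2}\le cR^{-\eta/2}.
\end{equation}

Next we use the known fact that the family \eqref{eq:nu} is stable under
conditioning on the path. The computation is as follows. Given $U=u$, the density
of the path up to time $\tau$, with local times $l_i$, depends on $u$ only through
the factor
\[
e^{u_\partial}\exp\Big(-\frac12\sum_{(i,j)\in\vec E}W_{ij}e^{u_j-u_i}l_i\Big).
\]
Put $L_i=\sqrt{1+l_i}$, so that $L_\partial=1$. Multiply the factor by the density
\eqref{eq:nu} and substitute $\tilde u_i=u_i-u_\partial-\log L_i$. Up to a constant,
the result is the density \eqref{eq:nu} for $\tilde u$, with weights $W_{ij}L_iL_j$
and reference vertex $\partial$. By Fact~\ref{fact:mixture}, $e^{\tilde u_{i_0}}$ has
mean one under this law. Thus the conditional expectation of $e^{-U_\partial}$ given
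the path up to time $\tau$ equals $\sqrt{1+h_\tau}$. For $n\ge1$, this and
\eqref{eq:boundary} yield
\[
\PP(h_\tau<n)\le\PP(e^{-U_\partial}\le n)+\frac1n\EE[e^{-U_\partial};h_\tau<n]
\le cn^{1/4}R^{-\eta/2}+\sqrt{2/n}.
\]

The processes on $\Z^2$ and on $G_R$ have the same jump rates until they leave the
box. So they can be coupled in such a way that $h_t$ on $\Z^2$ is at least
$\min\{h_t,h_\tau\}$ on $G_R$. Using \eqref{eq:volume} on $G_R$, we obtain on $\Z^2$
\[
\PP(h_t<n)\le c\big(n^{1/4}R^{-\eta/2}+n^{-1/2}+R^2\sqrt{n/t}\big).
\]
The choice $\alpha=\min\{\eta/24,1/8\}$, $n=t^{2\alpha}$, and
$R=\lfloor t^{1/8}\rfloor$ proves \eqref{eq:poly} for large $t$. Enlarging $c$ covers
all $t\ge1$.

Let $\sigma'\ge\sigma^{1/\alpha}$; we may assume $\sigma\ge2$. By \eqref{eq:poly},
outside an event of probability at most $c\sigma^{-\alpha}$ one has
$h\ge\sigma^{2\alpha}$ and $h_{\sigma'}\ge\sigma^2$. The latter implies
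$h/h'\le1/(\sigma-1)$. Theorem~\ref{thm:infinite}(a) gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

Here $A=V$. Put $r=\sigma/\sigma'$ and $t=\min\{\sigma,\sigma'\}$.

(a) We repeat the argument of Section~\ref{sec:proofmain} with
Lemma~\ref{le:endpoint}. It shows that the variables of both intervals, including
$\zeta,\zeta'$ and the endpoints, are within distance $ct^{-1/2}$ of the variables of
Definition~\ref{def:model}, with $\zeta,\zeta'$ corresponding to $s,s'$. Given $u$,
the vector $(s-\sqrt r\,s')/\sqrt{1+r}$ has the same law as $s$ and is independent of
the currents, trees, and endpoints. Its coefficients are bounded by one. So (a) holds
with $(\zeta-\sqrt r\,\zeta')/\sqrt{1+r}$ in place of $s/\sqrt{1+r}$.

Apply \eqref{eq:Gamma} and \eqref{eq:lln} to both intervals. They give a variable
$\Xi$, with moments bounded uniformly in $\sigma,\sigma'$, such that outside an event
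of probability at most $ct^{-1/2}$,
\[
|\zeta'|\le\Xi,\qquad\big|\sqrt{h/h'}-\sqrt r\big|\le\sqrt r\,\Xi t^{-1/2}.
\]
By \eqref{eq:s}, $s/\sqrt{1+r}$ then differs from
$(\zeta-\sqrt r\,\zeta')/\sqrt{1+r}$ by at most $\Xi^2t^{-1/2}$. This proves (a).

(b) Now $r\le1$. Let $\mu^{(r)}$ be the image of $\mu$ under
$s\mapsto\sqrt{1+r}\,s$. By (a),
$d(\cL_{\sigma,\sigma'},\mu^{(r)})\le c\sigma^{-1/2}$. Since $s$ is integrable under
$\mu$, also $d(\mu^{(r)},\mu)\le cr$. This is the upper bound.

For $a\ne i_0$, the test function $\cos s_a$ gives
\[
d(\mu^{(r)},\mu)\ge\EE\big[e^{-g(a,a)/4}-e^{-(1+r)g(a,a)/4}\big]\ge r/c.
\]
Hence $d(\cL_{\sigma,\sigma'},\mu)\ge r/c-c\sigma^{-1/2}$. Next consider the test
function
\[
f=\arctan\sum_{j:\{i_0,j\}\in E}(\kappa_{i_0j}-\kappa_{ji_0}).
\]
It has finite norm and vanishes $\mu$-almost surely. For the VRJP, the sum equals
$h^{-1/2}1_{\{Z_\sigma\ne i_0\}}$, and $h\le\sigma$. So
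\[
\int f\,d\cL_{\sigma,\sigma'}\ge
\arctan(\sigma^{-1/2})\,\PP\big(\{Z_\sigma\ne i_0\}\cap O(I)\cap O(I')\big).
\]
By (a), the last probability tends to $\mu(i_1\ne i_0)>0$ as $\sigma\to\infty$. Thus
$d(\cL_{\sigma,\sigma'},\mu)\ge\sigma^{-1/2}/c$ for large $\sigma$. A convex
combination of the two lower bounds proves (b).

(c) Sufficiency follows from (b). Conversely, assume weak convergence. If $\sigma$ or
$\sigma'$ were bounded along a subsequence, the probability of no jump in the
corresponding interval would be bounded away from zero. The total mass of
$\cL_{\sigma,\sigma'}$ could then not tend to one. Hence $t\to\infty$. By (a),
$s_a/\sqrt{1+r}$ and $s_a$ have the same limit law, which is not concentrated at zero
if $a\ne i_0$. This forces $r\to0$. \qed

\appendix

\section{The measure $\nu$ and the infinite-volume limit}\label{app:nu}

The first lemma is a standard type of estimate; compare \cite{DSZ} and the change of
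weights in \cite{Sa}. The compactness argument in the second follows the one given
for edge-reinforced random walk in \cite{MR}. The representation as a mixture on
infinite graphs is due to \cite{SZ}.

\begin{lemma}\label{le:edge}
On every admissible graph and for every edge $\{i,j\}$,
\[
\int\exp\big(\tfrac12W_{ij}(\cosh(u_i-u_j)-1)\big)\,\nu(du)\le\sqrt2.
\]
Hence, for every region $A$ and every $q>0$, the $\nu$-expectation of
$\exp(q\max_{a\in A}|u_a|)$ is bounded by a local constant depending on $q$.
\end{lemma}

\begin{proof}
Let $G$ be finite, and let $W'$ arise from $W$ by halving $W_{ij}$. The sum over
trees in \eqref{eq:nu} for $W$ is at most twice the one for $W'$. So the integrand
times the density for $W$ is at most $\sqrt2$ times the density for $W'$, which
integrates to one. The bound passes to weak limits by Fatou's lemma. The last claim
follows from $\max_{a\in A}|u_a|\le\sum_{\{i,j\}\in E_A}|u_i-u_j|$ and H\"older's
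inequality.
\end{proof}

\begin{lemma}\label{le:infinite}
Let $G$ be infinite and admissible, and let $G_n$ be the subgraphs induced by regions
increasing to $V$. Their measures \eqref{eq:nu} converge weakly, in the product
topology, to the law $\nu$ of $U$. Given $U=u$, the VRJP on $G$ is a recurrent Markov
process with rates $\omega_{ij}/\lambda_i$. For every region $A$, the marginals $\mu^A$
for $G_n$ converge weakly to the one for $G$.
\end{lemma}

\begin{proof}
The finite-graph case of Lemma~\ref{le:edge} gives tightness. Consider the event that
the first $k$ jumps follow a given path, with holding times in given intervals. For
large $n$, this event has the same probability for the VRJP on $G_n$ and on $G$. For
the Markov process, its probability is a bounded continuous function of finitely many
$u_i$. By Fact~\ref{fact:mixture}, every subsequential limit therefore represents the
VRJP on $G$ as a mixture. Since $G$ is admissible, almost all Markov processes in this
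mixture are recurrent. By the ratio ergodic theorem, $l_i/l_{i_0}\to e^{2u_i}$. So every
subsequential limit is the law of $U$.

By Skorokhod's theorem, we may assume that the fields converge almost surely at each
vertex. Let $B\supseteq A$ be a region. For large $n$, Rayleigh's principle places the
effective resistance between two vertices of $A$ in $G_n$ between the wired and the free
resistance in $B$, computed with the conductances of $G_n$. Let $n\to\infty$ and then
$B\uparrow V$. The limiting network is recurrent, so both bounds tend to its effective
resistance \cite[Chapter 9]{LP}. By polarization, the Green functions converge on
$A\times A$. By \eqref{eq:gauss} and Fact~\ref{fact:ust}, the restriction of $\gamma_u$
to $A$ depends continuously on $g|_{A\times A}$ and $\omega|_{E_A}$. This proves the last
claim.
\end{proof}

\section{Review of used results}\label{app:review}

\begin{fact}[{\cite[Theorem 2]{ST}; \cite[Corollary 1]{Sa}}]\label{fact:mixture}
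On a finite graph, \eqref{eq:nu} is a probability measure, and
$\int e^{u_i}\,d\nu=1$ for all $i$. The process $Z$ is the mixture, with respect to
$\nu$, of the Markov jump processes started at $i_0$ with rates
$\frac12W_{ij}e^{u_j-u_i}$.
\end{fact}

\begin{fact}[{\cite[Theorems 1 and 2]{Sa}; see also \cite{KP}}]\label{fact:2d}
On $\Z^2$ with a constant weight $W>0$, the VRJP almost surely visits every vertex
infinitely often. There is $\eta=\eta(W)>0$ such that on the wired box $[-R,R]^2$ with
$i_0=0$, one has $\int e^{u_y/2}\,d\nu\le|y|^{-\eta}$ for all large $R$ and all
$y\ne0$ in the box.
\end{fact}

\begin{fact}[Transfer current theorem; {\cite[Chapters 4 and 10]{LP}}]\label{fact:ust}
On a finite network, choose a spanning tree $T$ with probability proportional to the
product of its conductances. On a recurrent infinite network, these laws converge along
exhaustions to the law of a spanning tree $T$. In both cases, the probability that $T$
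contains given distinct edges $e_1,\dots,e_n$ is $\det(\mathcal Y(e_p,e_q))_{p,q\le n}$.
Here the edges are oriented arbitrarily, and for $e=(i,j)$ and $e'=(a,b)$,
\[
\mathcal Y(e,e')=\omega_e\big(g(i,a)-g(i,b)-g(j,a)+g(j,b)\big).
\]
\end{fact}

\begin{fact}[BEST theorem; see \cite{KR} and {\cite[Appendix C]{MRT}}]\label{fact:best}
Consider a finite directed multigraph with distinguishable edges and out-degrees $d_a$.
Suppose that it has an Eulerian trail from $a_0$ to $a_*$ which visits all vertices. In
any such trail, the last edges leaving the vertices $a\ne a_*$ form a spanning tree
directed towards $a_*$. Each such tree arises from exactly
$d_{a_*}!\prod_{a\ne a_*}(d_a-1)!$ of these trails.
\end{fact}

\end{document}
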